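\documentclass{amsart}

\usepackage{times}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On Zeta Differences and the Fractional Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification}: 11M06, 11M35, 41A60}

\begin{abstract}
Flajolet and Vepstas showed that the Newton coefficients of $\zeta(s)-1/(s-1)$
oscillate with an amplitude of order $n^{1/4}e^{-2\sqrt{\pi n}}$.
A short proof of their estimate, error term included, is given.
It consists of Euler's summation formula, Cauchy's theorem on a fixed triangle,
and one Gaussian integral. Neither the functional equation nor the Gamma function
is involved. The argument also covers Dirichlet $L$-functions, for which it
corrects the amplitude and phase previously stated.
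\end{abstract}

\keywords{Riemann zeta function, finite differences, Newton series,
fractional part, asymptotic analysis}

\maketitle

\section*{Introduction}

Once its pole is removed, the Riemann zeta function can be recovered from its
values at the nonnegative integers through a \emph{Newton series},
\begin{equation}\label{newton}
\zeta(s)-\frac1{s-1}=\sum_{n=0}^\infty(-1)^nb_n\binom sn .
\end{equation}
The coefficients are $b_0=\frac12$ and, for $n\ge1$,
\begin{equation}\label{bdef}
b_n=n(1-\gamma-H_{n-1})-\frac12+\sum_{\ell=2}^n\binom n\ell(-1)^\ell\zeta(\ell),
\end{equation}
with $\gamma$ Euler's constant and $H_n=\sum_{1\le j\le n}1/j$.
The cancellation in~\eqref{bdef} is almost complete. The main theorem of
Flajolet and Vepstas~\cite[Th.~1]{FlVe08} measures what is left:
\begin{equation}\label{main}
b_n=\left(\frac{2n}{\pi}\right)^{1/4}e^{-2\sqrt{\pi n}}
\cos\left(2\sqrt{\pi n}-\frac{5\pi}8\right)
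+\O\left(n^{-1/4}e^{-2\sqrt{\pi n}}\right).
\end{equation}
Our purpose is to give a simpler proof of this estimate
(Theorem~\ref{main-thm} in Section~\ref{gauss-sec}).
Three lines of earlier work bear on it.

The \emph{first} is the proof in~\cite{FlVe08}, which Mazhouda~\cite{Mazhouda}
later followed in his study of Li coefficients; we know of no other.
There, $b_n$ becomes a N\"orlund--Rice integral. Growth bounds for $\zeta(s)$
allow the line of integration to be moved across two poles, and the functional
equation turns the integrand into a product of Gamma, sine and zeta factors.
This product is expanded by the complex Stirling formula near two saddle-points.
The contour moves with~$n$, and its vertical, slanted and central portions
each require an estimate.

\emph{Second}, sums like~\eqref{bdef} have been treated by real-variable means.
Rivin~\cite[Th.~5.1]{Rivin} evaluated the sum in~\eqref{bdef} to within $\O(1/n)$.
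Coffey~\cite{Coffey05} used Euler--Maclaurin summation to bound a variant that
occurs in the work of Bombieri and Lagarias~\cite{BoLa99} on Li's criterion.
Such estimates do not reach the exponentially small term. The connection
between~$b_n$ and fractional parts, in the guise of the Gauss map, was already
the motive of Vepstas's note~\cite{Vepstas05}.

\emph{Third}, the devices we employ have been used on other problems.
Knessl and Coffey~\cite{KnCo11}, and then Paris~\cite{Paris}, estimated the
Stieltjes constants by expanding the fractional part in a Fourier series and
applying the saddle-point method to its harmonics. The change of variables
$1-1/x=e^{-u}$ is the one Temme~\cite[\S3.1]{Temme} uses for Kummer functions
with a large parameter. The substitution in Lemma~\ref{gauss-lem} is the
classical one of Cauchy and Schl\"omilch.

In this note, $b_n/n$ is written as the Laplace transform, at the point~$n$,
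of a single sawtooth function. We keep all the harmonics of that function
together, as the imaginary part of one logarithm, and integrate along a path
that does not depend on~$n$. The only local information then needed is
\[
\frac1{1-e^{-u}}=\frac1u+\frac12+\O(u),
\]
and an explicit substitution makes the integral Gaussian over its whole range.

Section~\ref{frac-sec} derives the Laplace transform, Section~\ref{cont-sec}
moves it off the real axis, and Section~\ref{gauss-sec} completes the proof
of~\eqref{main}. The remaining sections are complements:
Section~\ref{conv-sec} establishes~\eqref{newton}, Section~\ref{dir-sec}
deals with $L$-functions, and Section~\ref{concl-sec} comments on the method.

\section{Newton coefficients and the fractional part}\label{frac-sec}

We begin by expressing $b_n$ as a real integral. Let $Z(s)=\zeta(s)-1/(s-1)$,
so that $Z(0)=\frac12$ and $Z(1)=\gamma$. In view of the elementary
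identity\footnote{Both sides vanish at $n=1$, and both increase by $H_n$ when $n$
becomes $n+1$. For the left side, the increment is
$\sum_{j=1}^n\binom nj(-1)^{j-1}/j=\int_0^1(1-(1-t)^n)\,dt/t=H_n$.}
\begin{equation}\label{harm}
\sum_{\ell=2}^n\binom n\ell\frac{(-1)^\ell}{\ell-1}=1-n+nH_{n-1},
\end{equation}
the definition~\eqref{bdef} says that $b_n=\sum_{\ell=0}^n\binom n\ell(-1)^\ell Z(\ell)$.

Let $P(x)=x-\lfloor x\rfloor-\frac12$ be the sawtooth function. From
$\zeta(s)=s\int_1^\infty\lfloor x\rfloor x^{-s-1}dx$ and analytic continuation
comes Euler's formula~\cite[\S2.1]{Titchmarsh86},
\begin{equation}\label{euler}
Z(s)=\frac12+\int_1^\infty P(x)\,\frac{d}{dx}\bigl(x^{-s}\bigr)\,dx,\qquad s>0,
\end{equation}
which is trivially true at $s=0$ as well. The binomial theorem gives, for $n\ge1$,
\begin{equation}\label{real}
b_n=\int_1^\infty P(x)\,\frac{d}{dx}\left(1-\frac1x\right)^{n}dx .
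\end{equation}
Setting $1-1/x=e^{-u}$, we arrive at
\begin{equation}\label{laplace}
b_n=n\int_0^\infty P(x(u))\,e^{-nu}\,du,\qquad x(u):=\frac1{1-e^{-u}}.
\end{equation}

\section{The contour integral representation}\label{cont-sec}

With $\log$ the principal branch, the sawtooth function satisfies
\begin{equation}\label{saw}
P(x)=\frac1\pi\Im\log\left(1-e^{2\pi ix}\right),\qquad x\in\R\setminus\mathbb Z,
\end{equation}
because $1-e^{2\pi ix}=2\sin(\pi x)\,e^{i\pi(x-1/2)}$ and both sides
of~\eqref{saw} have period~$1$. We therefore introduce
\[
q(u):=e^{2\pi i\,x(u)}.
\]
Let $T$ be the closed triangle with vertices $0$, $1-i$, $1$, and let $C$ be the
path $0\to1-i\to1$ along two of its sides. Two properties of $q$ are needed.

$(i)$~\emph{The function $q$ is holomorphic at each point of $T\setminus\{0\}$.
Its modulus is $1$ on $(0,1]$ and less than $1$ at the other points, and
$q(1)\ne1$.} Indeed, $\Im x(u)=\Im(e^{-u})/|1-e^{-u}|^2$ is positive for
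$-\pi<\Im u<0$, while $1<x(1)<2$.

$(ii)$~\emph{On the slanted side of $T$, one has}
\begin{equation}\label{qloc}
q\bigl((1-i)r\bigr)=-e^{-(1-i)\pi/r}\bigl(1+\O(r)\bigr),\qquad 0<r\le1 .
\end{equation}
This follows from $x(u)=1/u+\frac12+\O(u)$ and $2i/(1-i)=-(1-i)$.

\begin{lemma}\label{cont-lem}
The function $\log(1-q(u))$ is bounded on $C$, and
\begin{equation}\label{contour}
\int_0^1P(x(u))\,e^{-nu}\,du=\frac1\pi\Im\int_C\log\bigl(1-q(u)\bigr)\,e^{-nu}\,du .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\rho<1$, the function $\log(1-\rho q(u))$ is holomorphic and bounded on
$T\setminus\{0\}$, by~$(i)$. Cauchy's theorem, applied with an arbitrarily small
corner at~$0$ cut off, gives
\[
\int_0^1\Im\log\bigl(1-\rho q(u)\bigr)\,e^{-nu}\,du
=\Im\int_C\log\bigl(1-\rho q(u)\bigr)\,e^{-nu}\,du .
\]
Let $\rho\to1$. On the left, the integrand is bounded by $\pi/2$ and, by~\eqref{saw},
tends to $\pi P(x(u))e^{-nu}$ outside a countable set. On the right, put $q(0)=0$.
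By $(i)$ and~$(ii)$, $q$ is then continuous on~$C$, with $|q|\le1$ and $q\neq1$.
Hence $\log(1-\rho q(u))$ is continuous, and so bounded, for
$(\rho,u)\in[0,1]\times C$. Bounded convergence applies on both sides.
\end{proof}

\section{Gaussian analysis of zeta differences}\label{gauss-sec}

The range $u\ge1$ in~\eqref{laplace} and the vertical side of~$C$
in~\eqref{contour} together contribute $\O(ne^{-n})$ to~$b_n$. On the slanted side
$u=(1-i)r$, we have $\log(1-q)=-q+\O(q^2)$ and $q=\O(e^{-\pi/r})=\O(r)$,
so that~\eqref{qloc} yields
\[
\log\bigl(1-q((1-i)r)\bigr)=e^{-(1-i)\pi/r}g(r),\qquad g(r)=1+\O(r),\qquad 0<r\le1.
\]
Put $g(r)=0$ for $r>1$. The estimate $g(r)=1+\O(r)$ then holds for all $r>0$, and
\begin{equation}\label{ray}
b_n=\Im\left[\frac{1-i}{\pi}\;n\int_0^\infty e^{-(1-i)(nr+\pi/r)}g(r)\,dr\right]
+\O\left(ne^{-n}\right).
\end{equation}
One substitution disposes of this integral.

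\begin{lemma}\label{gauss-lem}
Fix $a>0$ and a measurable function $g$ such that $g(r)=1+\O(r)$ throughout
$(0,\infty)$. Then, as $N:=\sqrt{an}$ tends to infinity,
\[
n\int_0^\infty e^{-(1-i)(nr+a/r)}g(r)\,dr
=e^{-2(1-i)N}\left(\sqrt{\frac{\pi N}{1-i}}+\O\left(N^{-1/2}\right)\right),
\]
the square root having its principal value.
\end{lemma}

\begin{proof}
The variable $y=\sqrt{nr}-\sqrt{a/r}$ increases from $-\infty$ to $+\infty$
with~$r$, and
\[
nr+\frac ar=2N+y^2,\qquad nr-\frac ar=y\sqrt{4N+y^2}.
\]
Add these two relations and differentiate:
\[
n\frac{dr}{dy}=y+\frac{2N+y^2}{\sqrt{4N+y^2}}.
\]
The last fraction lies between $\sqrt N$ and $\sqrt N+y^2/(2\sqrt N)$.
Moreover $r\le(2N+y^2)/n$, whence $g(r)=1+\O((1+y^2)/N)$. Consequently,
uniformly for $y\in\R$ and $N\ge1$,
\[
n\,g(r)\frac{dr}{dy}=\sqrt N+y+\O\left(\frac{1+y^4}{\sqrt N}\right).
\]
Multiply by $e^{-2(1-i)N}e^{-(1-i)y^2}$ and integrate over~$\R$. The first term
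produces the Gaussian integral $\int_\R e^{-(1-i)y^2}dy=\sqrt{\pi/(1-i)}$.
The second is odd and contributes nothing. The third gives the stated error,
as $\int_\R(1+y^4)e^{-y^2}dy$ is finite.
\end{proof}

Take $a=\pi$, so that $N=\sqrt{\pi n}$. Since $\sqrt{1-i}=2^{1/4}e^{-i\pi/8}$,
Equation~\eqref{ray} becomes
\[
b_n=2^{1/4}\sqrt{\frac N\pi}\;e^{-2N}\sin\left(2N-\frac\pi8\right)
+\O\left(N^{-1/2}e^{-2N}\right).
\]
As $\sin\theta=\cos(\theta-\frac\pi2)$, this proves the following.

\begin{theorem}[Flajolet and Vepstas]\label{main-thm}
As $n\to\infty$, the numbers $b_n$ of~\eqref{bdef} obey the estimate
\[
b_n=\left(\frac{2n}{\pi}\right)^{1/4}e^{-2\sqrt{\pi n}}
\cos\left(2\sqrt{\pi n}-\frac{5\pi}8\right)
+\O\left(n^{-1/4}e^{-2\sqrt{\pi n}}\right).
\]
\end{theorem}

\section{The sum of the Newton series}\label{conv-sec}

In~\cite{FlVe08}, the sum of the series~\eqref{newton} is identified by means of
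Carlson's theorem and a growth bound of N\"orlund. With~\eqref{real} at hand,
the binomial series is enough.

\begin{corollary}
The expansion~\eqref{newton} holds for every $s\in\C$.
\end{corollary}

\begin{proof}
For $|s|\le R$, one has $\left|\binom sn\right|\le\prod_{j=1}^n(1+R/j)=\O(n^R)$.
By Theorem~\ref{main-thm}, the series is thus an entire function, as is $Z(s)$,
and it suffices to compare the two for $0<s<1$. In the expansion
\[
x^{-s}=1+\sum_{n\ge1}(-1)^n\binom sn\left(1-\frac1x\right)^n,\qquad x\ge1,
\]
the coefficients under the summation sign are then negative and add up to~$-1$,
while each $(1-1/x)^n$ increases from $0$ to~$1$. We may therefore differentiate
this expansion, insert it in~\eqref{euler}, and integrate term by term.
By~\eqref{real}, the outcome is~\eqref{newton}.
\end{proof}

\section{Dirichlet $L$-functions}\label{dir-sec}

An $L$-function of modulus $k$ is a linear combination of the series
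\[
k^{-s}\zeta\left(s,\frac mk\right)=\sum_{j\ge0}(m+jk)^{-s},\qquad m=1,\ldots,k,
\]
where $\zeta(s,\alpha)$ is the Hurwitz zeta function. Its differences thus reduce
to the sums
\[
A_n(m,k)=\sum_{\ell=2}^n\binom n\ell(-1)^\ell k^{-\ell}\zeta\left(\ell,\frac mk\right)
\]
considered in~\cite{FlVe08}. To treat them, we need only shift and dilate the
sawtooth. Below, $\psi$ is the digamma function; it enters through the classical
expansion $\zeta(s,\alpha)=1/(s-1)-\psi(\alpha)+\O(s-1)$,
for which see~\cite[\S13.21]{WhWa27}.

\begin{theorem}\label{L-thm}
For fixed integers $1\le m\le k$, one has
\begin{equation}\label{A1}
A_n(m,k)=\frac mk-\frac12
-\frac nk\left[\psi\left(\frac mk\right)+\log k+1-H_{n-1}\right]+a_n(m,k),
\end{equation}
where, as $n\to\infty$,
\begin{equation}\label{A2}
\begin{split}
a_n(m,k)={}&\left(\frac{2n}{\pi k}\right)^{1/4}e^{-2\sqrt{\pi n/k}}
\cos\left(2\sqrt{\frac{\pi n}k}+\frac{3\pi}8-\frac{(2m-1)\pi}k\right)\\
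&+\O\left(n^{-1/4}e^{-2\sqrt{\pi n/k}}\right).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
For $x\ge1$, the number of $j\ge0$ with $m+jk\le x$ is
$\frac{x-m}k+\frac12-P(\frac{x-m}k)$. Partial summation then shows, for $s>1$, that
\[
\int_1^\infty P\left(\frac{x-m}k\right)\frac d{dx}\bigl(x^{-s}\bigr)\,dx
=k^{-s}\zeta\left(s,\frac mk\right)-\frac1{k(s-1)}-c,
\qquad c=\frac12+\frac{1-m}k .
\]
By continuity, the integral equals $-\frac1k[\psi(\frac mk)+\log k]-c$ at $s=1$.
Multiply its value at $s=\ell$ by $(-1)^\ell\binom n\ell$, sum over $1\le\ell\le n$,
and use~\eqref{harm}. The quantity $a_n(m,k)$ defined by~\eqref{A1} is found to be
\[
\int_1^\infty P\left(\frac{x-m}k\right)\frac d{dx}\left(1-\frac1x\right)^ndx
=n\int_0^\infty P\left(\frac{x(u)-m}k\right)e^{-nu}\,du .
\]

Now let $q(u)=e^{2\pi i(x(u)-m)/k}$. Property~$(i)$ of Section~\ref{cont-sec}
holds for the same reasons as before, and~\eqref{qloc} is replaced by
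\[
q\bigl((1-i)r\bigr)=e^{-i\varphi}e^{-(1-i)a/r}\bigl(1+\O(r)\bigr),
\qquad a=\frac\pi k,\quad\varphi=\frac{(2m-1)\pi}k .
\]
The proofs of Lemma~\ref{cont-lem} and of~\eqref{ray} use nothing else about~$q$.
They give
\[
a_n(m,k)=-\Im\left[e^{-i\varphi}\,\frac{1-i}\pi\;
n\int_0^\infty e^{-(1-i)(nr+a/r)}g(r)\,dr\right]+\O\left(ne^{-n}\right)
\]
for some $g(r)=1+\O(r)$ independent of~$n$. By Lemma~\ref{gauss-lem},
with $N=\sqrt{\pi n/k}$,
\[
a_n(m,k)=-2^{1/4}\sqrt{\frac N\pi}\;e^{-2N}\sin\left(2N-\frac\pi8-\varphi\right)
+\O\left(N^{-1/2}e^{-2N}\right),
\]
and this is~\eqref{A2}.
\end{proof}

For $k\ge2$, Equation~\eqref{A2} differs from the formula stated
in~\cite[Th.~2]{FlVe08} and repeated in~\cite{Mazhouda}, which has an extra
factor $1/k$ and the constant phase $-\frac{5\pi}8-\frac{2\pi m}k$.
The discrepancy can be located. The integrand in~\cite{FlVe08} contains a factor
$x^{-2}e^{-x^2/2}$, to be evaluated at a saddle-point with $x^2=2\pi i/k$.
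Its value there is $-ke^{-i\pi/k}$ times its value for $k=1$, and restoring this
ratio converts the earlier formula into~\eqref{A2}. As an illustration,
$a_6(1,2)\approx2.9\cdot10^{-3}$; the main term of~\eqref{A2} is about
$2.2\cdot10^{-3}$, and the earlier one about $0.65\cdot10^{-3}$.

\section{Perspective}\label{concl-sec}

Two features account for the brevity of the proof. One is that $n$ occurs
in the integrand of~\eqref{laplace} only through $e^{-nu}$. The function to be
approximated is therefore fixed, and the saddle-points $(1-i)\sqrt{\pi/n}$ of
$e^{-nu+2\pi i/u}$ all lie on one ray, so that a single path serves for every~$n$.
The other is that the Fourier series of the sawtooth is summed
in~\eqref{saw} before anything is estimated. Taken one at a time, the harmonics
would lead to Kummer functions, whose asymptotics would have to be controlled
uniformly in the frequency. Here all the higher harmonics are absorbed by
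$\log(1-q)=-q+\O(q^2)$.

The method does depend on the periodicity of the coefficients of the Dirichlet
series. It says nothing about the differences of $1/\zeta(s)$, whose relation to
the Riemann hypothesis is a separate topic taken up at the end of~\cite{FlVe08}.

\end{document}
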